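\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\del}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Quermassintegral preserving flow of convex sets]{The quermassintegral preserving mean curvature flow in the sphere for arbitrary convex sets and origins}
\author{Claude}
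\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quermassintegral preserving mean curvature flow of Cabezas-Rivas and Scheuer in $\bbS^{n+1}$ with one fixed origin. Every convex set in the closed hemisphere around the origin, with non-extremal quermassintegral, is the initial value of a smooth solution which converges to a centred geodesic sphere. The set need not be smooth or have interior points. The convergence has the optimal rate $e^{-nt}$, with constants that depend only on $n$ and the limit radius. When the volume is preserved, the same holds for every position of the origin. For all other quermassintegrals the hemisphere cannot be enlarged, because the curvature may then blow up in finite time.
\end{abstract}

\subjclass[2020]{53E10, 52A55}
\maketitle

\section{Introduction and statement of main results}

Fix integers $n\ge 2$ and $0\le \ell\le n$, and a point $\cO$ of the unit sphere $\bbS^{n+1}$, called the \emph{origin}. This paper concerns closed hypersurfaces $M_t=\del\Om_t$ which move by
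\begin{equation}\label{flow}
\del_t x=(\mu(t)\cos r-H)\nu,\qquad
\mu(t)=\frac{\int_{M_t}H\sigma_\ell}{\int_{M_t}\cos r\,\sigma_\ell}.
\end{equation}
Here $r$ is the distance to $\cO$, $\nu$ is the outer normal, $\sigma_\ell$ is the $\ell$-th elementary symmetric function of the principal curvatures, and $H=\sigma_1$. It is part of the equation that the denominator of $\mu$ does not vanish. The flow keeps the quermassintegral $W_\ell(\Om_t)$ constant, which for $\ell=0$ is the volume. Ambient spheres of other radii are covered by scaling. We write $B_R$ for a geodesic ball of radius $R$ and $\cH=B_{\pi/2}(\cO)$ for the open hemisphere around the origin.

This flow was introduced by Cabezas-Rivas and Scheuer. For a smooth, strictly convex $M_0$, their main theorem \cite[Thm.~1.1]{CRS} provides finitely many origins, to be used one after another, such that the resulting flow exists for all times and converges to a geodesic sphere. Each origin is selected by the proof. It lies inside the evolving body and has that body in its open hemisphere.

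We ask whether an arbitrary convex set and an arbitrary fixed origin would do. By a \emph{convex set} we mean the intersection of $\bbS^{n+1}$ with a closed convex cone in $\bbR^{n+2}$ that is not a linear subspace. It may have corners, antipodal points or empty interior.

\begin{thm}\label{thm:main}
Let $\Om_0\subset\bbS^{n+1}$ be a convex set with $W_\ell(\Om_0)=W_\ell(B_R)$ for some $0<R<\pi/2$. Suppose that
\begin{enumerate}[\rm(a)]
\item $\Om_0\subset\overline{\cH}$, or
\item $\ell=0$ and $\int_{\del\Om_0}\cos r\ge0$.
\end{enumerate}
Then \eqref{flow} has a smooth, strictly convex solution $M_t=\del\Om_t$, $0<t<\infty$, with $\Om_t\to\Om_0$ in the Hausdorff metric as $t\to0$. For $t\ge t_*(n,R)$ the hypersurface $M_t$ is the graph of a function $r(t,\cdot)$ in polar coordinates around $\cO$, and
\begin{equation}\label{rate}
\|r(t,\cdot)-R\|_{C^k(\bbS^n)}\le C(n,k,R)\,e^{-nt}\qquad\text{for all }k\ge0.
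\end{equation}
If $\del\Om_0$ is smooth and the denominator in \eqref{flow} is nonzero on it, then these conclusions hold for the classical solution starting at $\del\Om_0$.
\end{thm}

The assumption on $W_\ell$ only excludes the two extreme values of this functional. It holds for every convex body in an open hemisphere and, if $\ell=n$, even for a short geodesic segment. The sign condition in (b) is a normalisation, since \eqref{flow} is unchanged when $\cO$ is replaced by $-\cO$. So \emph{for $\ell=0$ there is no restriction on the origin}.

\begin{rem}\label{rem:spheres}
The rate in \eqref{rate} is optimal. On the sphere of radius $R$ with centre $z\in\cH$, write $x=\cos R\,z+\sin R\,\xi$. The speed in \eqref{flow} is $n\ip{\xi}{\cO}/\ip{z}{\cO}$. Hence this sphere keeps its radius, and its centre moves towards $\cO$ with
\[\sin r(z(t))=e^{-nt}\sin r(z(0)).\]
A sphere centred on $\del\cH$ is therefore the initial value of two solutions, which tend to spheres around $\cO$ and $-\cO$. Outside the classical case we make no claim of uniqueness.
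\end{rem}

The constants in \eqref{rate} do not depend on $\Om_0$. Letting the initial time tend to $-\infty$, we obtain a rigidity result.

\begin{cor}
Let $M_t=\del\Om_t$ be an ancient, smooth, convex solution of \eqref{flow}. If $\ell=0$, or if $\Om_t\subset\overline\cH$ for all $t$, then $M_t$ is a stationary sphere centred at $\cO$ or $-\cO$.
\end{cor}

\subsection*{Optimality of the hemisphere}
It remains to decide whether the origin is also arbitrary for $\ell\ge1$. It is not, and singularities in finite time are the only obstruction.

\begin{thm}\label{thm:sharp}
Let $1\le\ell\le n$. Consider smooth convex hypersurfaces $M_0$ with $\int_{M_0}\cos r\,\sigma_\ell>0$, and let $T$ be the maximal existence time of \eqref{flow}.
\begin{enumerate}[\rm(i)]
\item If $T=\infty$, then $M_t$ converges to a sphere centred at $\cO$, with rate $e^{-nt}$ in every $C^k$.
\item For every $\ep>0$ there is such an $M_0$ which is strictly convex, encloses $\cO$ and lies in $B_{\pi/2+\ep}(\cO)$, and for which $T<\ep$ and $\limsup_{t\to T}\max_{M_t}H=\infty$.
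\end{enumerate}
\end{thm}

\subsection*{Earlier work and the method of proof}
In Euclidean space, convex hypersurfaces become round under the volume preserving mean curvature flow by a theorem of Huisken \cite{Hu}, which McCoy \cite{Mc} extended to all quermassintegrals. Huisken observed that his flow can lose convexity in the sphere, and the factor $\cos r$ in \cite{CRS} is designed to prevent this. More recently, Pan and Scheuer \cite{PS} introduced horo-convexity in $\cH$, a condition stronger than strict convexity. Albert-Nicl\`os, Cabezas-Rivas and Pan \cite{ACP} proved exponential convergence of fully nonlinear quermassintegral preserving flows in that class. Luo, Wei and Zhou \cite{LWZ} proved convergence of a different constrained flow, which has no origin, and deduced the spherical Alexandrov--Fenchel inequalities. These convergence results all start from smooth, strictly convex hypersurfaces.

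When $M_t$ leaves $\cH$, the pinching estimate of \cite{CRS} is not available, and the denominator of $\mu$ might tend to zero. We replace pinching by a maximum principle for the focal points of $M_t$. It concerns a family of tensors $S_q$, $q\in\bbR^{n+2}$, in which $q$ may move with time. The tensor $S_\cO$ is the one that defines horo-convexity in \cite{PS}. The gradient terms are treated with the second order argument of Andrews \cite{An}, and the principle can be viewed as an infinitesimal form of Aleksandrov reflection, cf.~\cite{CG}. For $\ell=0$ we keep the denominator positive by a Poincar\'e inequality for functions with zero boundary mean. Its proof follows the use of Reilly's formula \cite{Re} for the Neumann problem in \cite{Es}. The curvature bounds use Tso's auxiliary function \cite{Tso}. Inside $\cH$ we also use the pinching estimate and the radius comparison of \cite{CRS}.

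\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:geom} contains estimates for a single convex hypersurface. The maximum principle is proved in Section~\ref{sec:focal} and the curvature bounds in Section~\ref{sec:curv}. In Section~\ref{sec:global} we start the flow from a convex set. Theorem~\ref{thm:main} is completed in Section~\ref{sec:conv}, and Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Notation, conventions and preliminary results}\label{sec:prelim}

\subsection*{Hypersurfaces in the sphere}
We regard $\bbS^{n+1}$ as a subset of $\bbR^{n+2}$. A hypersurface $M$ has metric $g$, second fundamental form $h$ and Weingarten operator $A=\n\nu$, with eigenvalues $\kappa_1\le\dots\le\kappa_n$. It is \emph{strictly convex} if $\kappa_1>0$. Scalars are identified with multiples of the identity, and self-adjoint operators with quadratic forms. For $q\in\bbR^{n+2}$ put
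\[c_q=\ip{x}{q},\qquad u_q=-\ip{\nu}{q},\qquad S_q=c_qA+u_q.\]
We abbreviate $c=c_\cO=\cos r$ and $u=u_\cO$, and we write
\[D=\int_M c\,\sigma_\ell\]
for the denominator of $\mu$. The Gauss and Weingarten formulas give
\begin{equation}\label{basic}
\begin{gathered}
\n u_q=-A\n c_q,\qquad \n^2c_q=u_qh-c_qg,\\
c_pc_q+u_pu_q+\ip{\n c_p}{\n c_q}=\ip pq,
\end{gathered}
\end{equation}
and the Hsiung--Minkowski identities read
\begin{equation}\label{mink}
(k+1)\int_Mu_q\sigma_{k+1}=(n-k)\int_Mc_q\sigma_k,\qquad0\le k<n.
\end{equation}
Write $\kappa_i=\cot\theta_i$ with $0<\theta_i<\pi$. The \emph{focal points} of $M$ at $x$ are $f_i=\cos\theta_i\,x-\sin\theta_i\,\nu$, and
\begin{equation}\label{focalpts}
\text{the eigenvalues of $S_q$ are }\ \ip{f_i}{q}/\sin\theta_i.
\end{equation}

By \cite{dCW}, a closed connected immersed hypersurface with $\kappa_1\ge0$ is either an equator or the boundary of a convex set $\Om$ in an open hemisphere. For $p\in\bbS^{n+1}$ and $0<\rho<\pi/2$, the inclusion $B_\rho(p)\subset\Om$ is equivalent to $u_p\ge\sin\rho$ on $M$. The dual of a convex set is
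\[\Om^*=\{q\in\bbS^{n+1}: c_q\ge0\text{ on }\Om\}.\]
If $M$ is strictly convex, then $-\nu$ parametrises $\del\Om^*$, with outer normal $-x$, principal curvatures $1/\kappa_i$ and area element $\sigma_n\,dV$.

\subsection*{Convex sets and quermassintegrals}
Let $\cC$ and $\cC^*$ be the cones over $\Om$ and $\Om^*$, and let $\Pi$ be the nearest point projection onto $\cC$. Then $\Pi y-y\in\cC^*$ and $\Pi y-y\perp\Pi y$ for all $y$. Projecting a vector of $\cC^*$ that is not orthogonal to $\cC$ shows that $\Om\cap\Om^*\ne\emptyset$. This property passes to limits and fails for subspaces, so the convex sets form a compact space in the Hausdorff metric.

Let $G$ be the manifold of great $\ell$-spheres, with invariant probability measure $\mathbf m$, and let $G(\Om)$ consist of those which meet $\Om$. The quermassintegral $W_\ell(\Om)$ is a fixed positive multiple of
\[U(\Om)=\mathbf m(G(\Om))\in[0,1].\]
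The function $R\mapsto U(B_R)$ increases strictly from $0$ to $1$ on $[0,\pi/2]$. Under a variation with normal speed $\varphi$,
\begin{equation}\label{var}
\frac{d}{dt}U(\Om_t)=a\int_{M_t}\varphi\,\sigma_\ell,\qquad a=a(n,\ell)>0,
\end{equation}
see \cite[Lemma~2.2]{CRS}. We use the following facts from \cite[Sec.~6.5]{SW}. The functional $U$ is continuous on the space of convex sets. Each convex set has curvature measures $\Theta_0,\dots,\Theta_n$, which depend weakly continuously on the set. They are defined by the local Steiner formula: for $\theta_0<\pi/2$, the points at distance in $(0,\theta_0]$ from $\Om$ with nearest point in a Borel set $E$ have volume
\[\sum_k\Theta_k(E)\int_0^{\theta_0}\cos^{n-k}\theta\,\sin^k\theta\,d\theta.\]
If $\Om$ has interior points, $\Theta_0$ is the surface measure of $\del\Om$. If $M=\del\Om$ is smooth, then $d\Theta_k=\sigma_k\,dV$, and hence
\begin{equation}\label{total}
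\int_M\sigma_k\le C(n),\qquad 0\le k\le n.
\end{equation}

\begin{lemma}\label{lem:strict}
If $\Om'\subset\Om$ are convex sets with $0<U(\Om')=U(\Om)<1$, then $\Om'=\Om$.
\end{lemma}

\begin{proof}
Otherwise pick $y\notin\Om'$ in the relative interior of $\Om$. Then $-y\notin\Om$, since $\cC$ is not a subspace. So $\ip{\cdot}{y}$ takes both signs on $\cC'^*$ and vanishes at some $z\neq0$ in its relative interior. The set $E=z^\perp\cap\cC'$ is the largest subspace in $\cC'$. As $U(\Om')<1$ and $\cC'\ne E$, we have $\dim E\le n-\ell$. Hence there is an $(\ell+1)$-dimensional subspace $L\subset z^\perp$ with $y\in L$ and $L\cap\cC'=\{0\}$.

Since $U(\Om)>0$, we have $\dim\cC+\ell\ge n+2$. After a small perturbation that keeps $y\in L$, we may thus assume that $L$ is transversal to the span of $\cC$. Then all subspaces near $L$ meet $\Om$ and miss $\Om'$, which gives $U(\Om')<U(\Om)$.
\end{proof}

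\subsection*{Evolution equations}
\begin{lemma}\label{lem:evol}
Along \eqref{flow}, for constant $q\in\bbR^{n+2}$,
\begin{align}
\heat A&=(|A|^2-n)A+2H-\mu(cA^2+uA),\label{evA}\\
\heat H&=(|A|^2+n)H-\mu(c|A|^2+uH),\label{evH}\\
\heat c_q&=nc_q-\mu c\,u_q,\label{evc}\\
\heat u_q&=|A|^2u_q-2Hc_q+\mu(\ip\cO q-uu_q),\label{evu}\\
\heat S_q&=|A|^2S_q+\mu(\ip\cO q-S_\cO S_q)-2\n_{\n c_q}A.\label{evS}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{evA} is \cite[Lemma~4.1]{CRS}, and \eqref{evH} is its trace. With $\varphi=\mu c-H$ we have $\del_tx=\varphi\nu$ and $\del_t\nu=-\n\varphi-\varphi x$. Hence $\del_tc_q=-\varphi u_q$ and $\del_tu_q=\ip{\n\varphi}{\n c_q}+\varphi c_q$. By \eqref{basic} and the Codazzi equation,
\[\Delta c_q=u_qH-nc_q,\qquad\Delta u_q=-\ip{\n H}{\n c_q}-|A|^2u_q+Hc_q.\]
This gives \eqref{evc} and \eqref{evu}. The product rule gives \eqref{evS}, because $S_\cO S_q=cc_qA^2+(uc_q+cu_q)A+uu_q$.
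\end{proof}

As in \cite{Hu,Mc,CRS}, smooth initial data with $D\ne0$ have a unique smooth solution on a maximal interval $[0,T)$.

\begin{lemma}\label{lem:smooth}
Let $M_0$ be smooth and convex with $D>0$.
\begin{enumerate}[\rm(i)]
\item For $t>0$ the hypersurface $M_t$ is strictly convex. If $\Om_0\subset\overline\cH$, then $\Om_t\subset\cH$.
\item If $H+1/D\le\Lambda$ on $[t_0,T)$ for some $t_0<T$, then $T=\infty$. For $\tau>0$, all derivatives of $A$ and $\mu$ are bounded on $[t_0+\tau,\infty)$ in terms of $n$, $\Lambda$, $\tau$ and their order.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On a null vector of $A\ge0$, the right hand side of \eqref{evA} equals $2H\ge0$. So $A\ge0$ is preserved by Hamilton's maximum principle \cite[Thm.~9.1]{Ha}. An equator has $D=0$, so $H\not\equiv0$. The strong maximum principle for \eqref{evH} gives $H>0$ for $t>0$, and then \eqref{evA} excludes a zero of $\kappa_1$. The second claim follows from the strong maximum principle for \eqref{evc} with $q=\cO$.

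(ii) By \eqref{total}, $\mu$ is bounded. The evolution of $|\n^mA|^2$ contains $\mu$ but none of its derivatives. So the usual induction applies, as in the proof of \cite[Lemma~5.5]{CRS}, with a cutoff in time. Time derivatives are then bounded by the evolution equations and $D\ge1/\Lambda$. If $T$ were finite, $M_t$ would converge smoothly to a hypersurface with $D>0$, and the flow could be continued.
\end{proof}

From now on all convex sets satisfy $U(\Om)=U(B_R)$. A constant is \emph{universal} if it depends only on $n$ and on a compact subinterval of $(0,\pi/2)$ containing $R$. The letters $C$ and $d$ denote positive constants that may change from line to line. They are universal, apart from the parameters named in the statement being proved.

\section{Geometry of strictly convex hypersurfaces in the sphere}\label{sec:geom}

In this section $M=\del\Om$ is smooth and strictly convex.

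\subsection*{Bounds for the global term}
\begin{lemma}\label{lem:D}
For every $\rho>0$ there are $\eta,d>0$ with the following property. If $\Om$ contains a ball $B_\rho(p)$ and $c\ge-\eta$ on $\Om$, then $D\ge d$.
\end{lemma}

\begin{proof}
Assume first that $c\ge0$ on $\Om$, so that $c(p)\ge\sin\rho$. The linear maps
\[P_\lambda y=\lambda y+(1-\lambda)\ip y\cO\,p/c(p),\qquad\lambda>0,\]
form a group which acts projectively on $\bbS^{n+1}$ and on $G$. In the gnomonic chart of $\cH$ they are the dilations about $p$. So $P_\lambda\Om$ increases with $\lambda$, and for some $\Lambda=\Lambda(\rho)$ the set $P_\Lambda\Om$ contains $B_{R'}(\cO)$, where $R'=R/2+\pi/4$. For $1\le\lambda\le\Lambda$, the Jacobian of $P_\lambda$ on $G$ is at most some $J=J(\rho)$. Hence $f(\lambda)=U(P_\lambda\Om)$ satisfies
\[f(\lambda\lambda')-f(\lambda)\le J\,(f(\lambda')-f(1))\qquad\text{for }\lambda'\geq1.\]
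Thus $\lambda f'(\lambda)\le Jf'(1)$, and $U(B_{R'})-U(B_R)\le Jf'(1)\log\Lambda$. The normal speed at $\lambda=1$ is $c\,u_p/c(p)\le c/\sin\rho$. By \eqref{var} we get $D\ge d$.

In general put $y=\Pi(-\cO)$. Then $\cO+y\in\cC^*$ and $|y|^2=-\ip y\cO\le\eta|y|$. The first case, with the origin in the direction of $\cO+y$, and \eqref{total} give $D\ge(1-\eta)d-C\eta$.
\end{proof}

If $\ell=0$, the centroid $p=|\Om|^{-1}\int_\Om y\,dy$ satisfies
\begin{equation}\label{centroid}
u_p\ge2\delta\quad\text{on }M
\end{equation}
with a universal $\delta>0$. Indeed, $u_p(x)$ is the mean over $\Om$ of the nonnegative function $\ip{-\nu(x)}{\cdot}$, and for small $\delta$ the slab where this function lies in $[0,4\delta]$ has volume at most $|\Om|/2$. In particular $\Om$ contains a ball of radius $2\delta$.

\begin{lemma}\label{lem:mu}
We have $\int_MH\sigma_\ell\ge d$. Consequently, if $D>0$, then $\mu\ge\mu_0$ with a universal $\mu_0>0$.
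\end{lemma}

\begin{proof}
Let $\ell=0$ and $q\in\Om^*$. By \eqref{mink}, \eqref{centroid} and Lemma~\ref{lem:D} with origin $q$, we have $\int_MH\ge\int_Mu_qH=n\int_Mc_q\ge d$.

Let $\ell\ge1$, and let $\Om^\ep$ be the outer parallel set at distance $\ep$. Every $\gamma\in SO(n+2)$ is the $k$-th power of a rotation that moves points by at most $\pi/k$. Therefore
\[\mathbf m\big(\gamma G(\Om)\setminus G(\Om)\big)\le k\big(U(\Om^{\pi/k})-U(\Om)\big)\longrightarrow\pi a\int_M\sigma_\ell\qquad(k\to\infty).\]
The mean over $\gamma$ of the left hand side is $U(\Om)(1-U(\Om))$. So $\int_M\sigma_\ell\ge d$. The claim follows from $H\ge\sigma_\ell^{1/\ell}$, H\"older's inequality and \eqref{total}.
\end{proof}

\subsection*{The tensors $S_q$ and the inradius}
\begin{lemma}\label{lem:q0}
We have $S_q>0$ for every $q\in\Om\cap\Om^*$. If $D>0$, there is $q\in\Om\cap\Om^*$ with $\ip\cO q\ge D/C(n)$.
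\end{lemma}

\begin{proof}
Such a $q$ has $c_q\ge0$ and $u_q\ge0$ on $M$. By strict convexity, $u_q(x)=0$ forces $x=q$ and hence $c_q(x)=1$. This proves the first claim.

The vector $b=\int_Mx\,\sigma_\ell$ lies in $\cC$, and $\ip b\cO=D$. If $\ell<n$, then \eqref{mink} gives $b=-\frac{\ell+1}{n-\ell}\int_M\nu\,\sigma_{\ell+1}\in\cC^*$. If $\ell=n$, the divergence theorem on $\Om^*$ gives $b=(n+1)\int_{\Om^*}y\,dy\in\cC^*$. Take $q=b/|b|$.
\end{proof}

\begin{lemma}\label{lem:inradius}
For every $\beta\in(0,1]$ there is $\rho>0$ with the following property. If $S_q\ge\beta$ on $M$ for some $q$ with $|q|\le2$, then $\Om$ contains a ball of radius $\rho$.
\end{lemma}

\begin{proof}
Let $w$ be the point of least norm in the Euclidean convex hull of $\del\Om^*$. Then $u_w\ge|w|^2$, so $\Om$ contains a ball of radius $|w|$. It suffices to bound $|w|$ from below, and we may assume $|w|\le\beta/16$.

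Write $w$ as a convex combination of $n+3$ points $z_i\in\del\Om^*$. Since $\ip wq\le\beta/8$ and $\ip{z_i}q\ge-2$, the points with $\ip{z_i}q\le\beta/4$ have total weight at least $\beta/18$. Let $z=-\nu(x_0)$ be the heaviest of them. As all $\ip{z_i}{\cdot}$ are nonnegative on $\Om$,
\[0\le\ip zy\le\eta:=18(n+3)|w|/\beta\qquad\text{for all }y\in\Om.\]

Let $\zeta$ be a unit speed geodesic of $\del\Om^*$ with $\zeta(0)=z$. For $0\le\sigma\le\beta/8$, the point of $M$ with normal $-\zeta(\sigma)$ has $u_q\le\beta/2$. There $S_q\ge\beta$ gives $\kappa_1\ge\beta/4$, and so $|\zeta''|\le1+4/\beta\le5/\beta$ in $\bbR^{n+2}$. Let $y\in\Om$ have projection $y^\top\ne0$ to $T_{x_0}M=T_z\del\Om^*$. Choose $\zeta'(0)=-y^\top/|y^\top|$ and $\sigma=\beta|y^\top|/8$. Taylor's formula gives
\[0\le\ip{\zeta(\sigma)}{y}\le\eta-\sigma|y^\top|+\frac{5\sigma^2}{2\beta}\le\eta-\frac{\beta}{12}|y^\top|^2.\]
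Hence $1-\ip y{x_0}^2\le\eta^2+12\eta/\beta$ on $\Om$. The set $\Om$ is connected, contains $x_0$, and lies in no ball of radius less than $R$. So $\eta^2+12\eta/\beta\ge\sin^2R$, which bounds $|w|$ from below.
\end{proof}

\subsection*{A Poincar\'e inequality}
Let $\bar\n$ and $\bar\Delta$ refer to $\bbS^{n+1}$, and put
\[I_\Om(f)=\int_\Om\big(|\bar\n f|^2-(n+1)f^2\big).\]

\begin{lemma}\label{lem:poincare}
If $f\in C^\infty(\Om)$ and $\int_Mf=0$, then $I_\Om(f)\ge0$.
\end{lemma}

\begin{proof}
Minimise $\int_\Om|\bar\n f|^2$ subject to $\int_\Om f^2=1$ and $\int_Mf=0$. The minimum $\lambda$ is positive. A minimiser is smooth, solves $\bar\Delta f=-\lambda f$, and has constant normal derivative $f_\nu$. Reilly's formula \cite{Re} states that
\[\int_\Om\big((\bar\Delta f)^2-|\bar\n^2f|^2-n|\bar\n f|^2\big)=\int_M\big(Hf_\nu^2+2f_\nu\Delta f+h(\n f,\n f)\big).\]
The right hand side is nonnegative, because $\int_M\Delta f=0$. The left hand side is at most $\frac{n}{n+1}\lambda^2-n\lambda$. Hence $\lambda\ge n+1$.
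\end{proof}

For $\ell=0$, the derivative of $D$ under the variation $c\,\nu$ is
\[Q=\int_M(c^2H-cu)=\int_Mc^2H+I_\Om(c).\]
The next result says that this derivative is uniformly positive where $D$ is small.

\begin{prop}\label{prop:Q}
Let $\ell=0$. There is a universal $d_0>0$ such that $|D|\le d_0$ implies $Q\ge d_0$.
\end{prop}

\begin{proof}
Otherwise there are $M_j=\del\Om_j$ with $D_j\to0$ and $\limsup Q_j\le0$. We may assume $\Om_j\to\Om$, and $\Om$ has interior points by \eqref{centroid}. The surface measures converge weakly, so $\int_{\del\Om}c=0$. If $f\in C^\infty(\bbS^{n+1})$ has $\int_{\del\Om}f=0$, we apply Lemma~\ref{lem:poincare} to $f$ minus its mean over $M_j$ and obtain $I_\Om(f)\ge0$ in the limit. Since $I_{\Om_j}(c)\to I_\Om(c)$, it follows that
\begin{equation}\label{Q1}
I_\Om(c)=0\qquad\text{and}\qquad\int_{M_j}c^2H\to0.
\end{equation}
Thus $c$ minimises $I_\Om$ among these functions $f$. Since $\bar\Delta c=-(n+1)c$, the first variation gives $\int_{\del\Om}uf=0$ for all of them. So $u$ equals a constant $\gamma$ almost everywhere on $\del\Om$. Note that $\Om$ is the intersection of its supporting hemispheres at the points of any dense subset of $\del\Om$.

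If $\gamma\ne0$, then $\cO$ or $-\cO$ is therefore an interior point of $\Om$. For large $j$, the function $u$ has one sign on $M_j$ and is bounded away from zero uniformly in $j$. By Lemma~\ref{lem:mu}, this contradicts $\int_{M_j}uH=nD_j\to0$.

If $\gamma=0$, then both $\cO$ and $-\cO$ lie in $\Om$, so $\max_{M_j}|u|\to0$. Integrating the divergence of $c(H-A)\n c-u\n c$ and using \eqref{basic}, we find
\[\int_{M_j}H=n\int_{M_j}c^2H+\int_{M_j}u\,\big(2uH-(2\sigma_2+n)c\big).\]
The right hand side tends to zero by \eqref{Q1} and \eqref{total}. This again contradicts Lemma~\ref{lem:mu}.
\end{proof}

\section{Monotonicity of the focal set}\label{sec:focal}

From here on, $(M_t)_{0\le t<T}$ is a maximal smooth convex solution of \eqref{flow} with $D>0$. By \eqref{focalpts}, the inequality $S_q>0$ says that all focal points lie in the open hemisphere around $q/|q|$. The following principle needs no assumption on the signs of $c$ and $c_q$.

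\begin{prop}\label{prop:focal}
Let $q(t)\in\bbR^{n+2}$ and $\beta(t)\in\bbR$ be $C^1$ on $[t_0,t_1]\subset[0,T)$. Suppose that $S_q>\beta$ on $M_{t_0}$ and
\begin{equation}\label{cond}
\beta|A|^2+\mu\ip\cO q-\beta'+S_{q'}-\mu\beta S_\cO>0\qquad\text{on $M_t$ for }t_0<t\le t_1.
\end{equation}
Then $S_q>\beta$ on $M_t$ for all $t\in[t_0,t_1]$.
\end{prop}

\begin{proof}
Put $S=S_q-\beta$, and consider a first time and a point at which $S$ has a null vector. We claim that some unit null vector $X$ satisfies
\begin{equation}\label{claim}
\Delta S(X,X)\ge2\n h(V,X,X),\qquad\text{where }V=\n c_q.
\end{equation}
Then \eqref{evS}, $S_qX=\beta X$ and \eqref{cond} give $\del_tS(X,X)>0$, which is impossible at a first time.

For every null vector $X$ and every $Y$ we have $\n_YS(X,X)=0$ and $\n^2_{YY}S(X,X)\ge0$. Moreover, \eqref{basic} gives
\begin{equation}\label{dS}
\n_YS=c_q\n_YA+\ip YV A-h(Y,V).
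\end{equation}

Suppose first that $c_q\ne0$. Then a unit null vector $X$ satisfies $AX=\kappa X$ for some $\kappa$, and $S=c_q(A-\kappa)$. Let $Z=V/c_q$. By \eqref{dS} and the Codazzi equation,
\[0=\n_ZS(X,X)=\n h(V,X,X)-S(Z,Z),\qquad\n_XS(X,Z)=\n h(V,X,X).\]
Extend $X$ and $Z$ by parallel transport along the geodesic with velocity $X$ and parameter $\sigma$. The function $S(X-\sigma Z,X-\sigma Z)$ has a minimum at $\sigma=0$. Hence
\[\n^2_{XX}S(X,X)\ge4\n_XS(X,Z)-2S(Z,Z)=2\n h(V,X,X),\]
and \eqref{claim} follows.

Now suppose that $c_q=0$. Then $S$ is a multiple of the identity, so $S=0$ at the point. Hence $\n S=0$ and $\n^2_{YY}S\ge0$ for all $Y$. If $V=0$, then \eqref{claim} is clear. Otherwise \eqref{dS} with $Y=V$ shows that $A$ is a multiple of the identity. As $n\ge2$, there is a unit vector $X\perp V$. Using \eqref{basic} we compute
\[0\le\n^2_{XX}S=(\n^2_{XX}c_q)A-\n h(V,X,X)-\n^2c_q(X,AX)=-\n h(V,X,X).\]
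So the right hand side of \eqref{claim} is nonpositive, while the left hand side is nonnegative.
\end{proof}

\begin{cor}\label{cor:boost}
Let $M_0$ be strictly convex, and let $q_0\in\Om_0\cap\Om_0^*$ satisfy $\alpha:=\ip\cO{q_0}>0$. Put
\begin{equation}\label{boost}
s(t)=\int_0^t\mu,\qquad\beta=\alpha\sinh s,\qquad q=q_0+\alpha(\cosh s-1)\cO.
\end{equation}
Then $S_q>\beta$ on $M_t$ for all $t\in[0,T)$.
\end{cor}

\begin{proof}
This holds at $t=0$ by Lemma~\ref{lem:q0}. We have $\beta'=\mu\ip\cO q$ and $q'=\mu\beta\cO$. So the left hand side of \eqref{cond} is $\beta|A|^2$, which is positive for $t>0$.
\end{proof}

\section{Upper curvature bounds}\label{sec:curv}

Let $p=p(t)$ and $\delta>0$ satisfy $|p|\le1$ and $u_p\ge2\delta$. Put
\[w=u_p-\delta\in[\delta,1],\qquad\Phi=H/w.\]
By \eqref{evH} and \eqref{evu},
\begin{equation}\label{evPhi}
\begin{aligned}
\heat\Phi=\frac2w\ip{\n w}{\n\Phi}+\Phi\Big(&n-\frac{\delta|A|^2}{w}+2c_p\Phi-\mu c\frac{|A|^2}{H}\\
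&-\frac{\mu(\ip\cO p-\delta u)+u_{p'}}{w}\Big).
\end{aligned}
\end{equation}
We use $H^2/n\le|A|^2\le H^2$ and $\delta\Phi\le H\le\Phi$ throughout.

\subsection*{Solutions in or near the hemisphere}
\begin{lemma}\label{lem:tso}
For every $\rho>0$ there are $\eta,\tau,d,C>0$ with the following property. Suppose that $\Om_{t_0}$ contains a ball $B_\rho(p)$, and that $c\ge-\eta$ on $\Om_t$ for all $t\ge t_0$. Then for $t_0<t<\min(t_0+\tau,T)$,
\[H+\mu\le C(t-t_0)^{-1/2}\qquad\text{and}\qquad D\ge d.\]
\end{lemma}

\begin{proof}
Put $2\delta=\sin(\rho/4)$ and take $\eta\le2\delta$. Then $r(p)\le\pi/2-3\rho/4$. Hence $\ip\cO p\ge\delta$, and $\mu c>0$ on the closure of $B_{\rho/2}(p)$. So $\del B_{\rho/2}(p)$, shrinking by its mean curvature, is an inner barrier. For some $\tau=\tau(\rho)\le1$ we obtain $B_{\rho/4}(p)\subset\Om_t$ on the stated interval, that is, $u_p\ge2\delta$.

If $\eta$ is small, Lemma~\ref{lem:D} gives $D\ge d$, and so $\mu\le C\max_{M_t}\Phi$ by \eqref{total}. The last term in \eqref{evPhi} has a good sign. At a spatial maximum of $\Phi$ we get
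\[\del_t\Phi\le\Phi\Big(n+2\Phi-\frac{\delta^2}{n}\Phi^2+C\eta\Phi^2\Big).\]
We decrease $\eta$ so that $C\eta\le\delta^2/(2n)$. Comparison with the corresponding ODE gives $\Phi\le C(t-t_0)^{-1/2}$.
\end{proof}

\begin{prop}\label{prop:a}
If $\Om_0\subset\overline\cH$, then $T=\infty$. For every $t_1>0$ we have $H+\mu+1/D\le C(t_1)$ on $[t_1,\infty)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth}, $M_t$ is strictly convex and lies in $\cH$ for $t>0$. For such solutions, \cite[Cor.~4.4]{CRS} states that $e^{2nt}\big(\frac1n-\min_{M_t}\kappa_1/H\big)$ is nonincreasing. Hence
\[\kappa_1\ge\tfrac1n(1-e^{-2nt})H,\]
whatever the initial hypersurface is. By \cite[Prop.~3.1]{CRS}, a bound $\kappa_n\le C_0\kappa_1$ implies that the outer radius is at most $C(n,C_0)$ times the inradius. The outer radius is at least $R$. So for $t\ge t_1/2$ the set $\Om_t$ contains a ball of radius $\rho(t_1)$. For $t\ge t_1$, apply Lemma~\ref{lem:tso} with $t_0=t-\frac12\min(\tau,t_1)$. Lemma~\ref{lem:smooth} then gives $T=\infty$.
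\end{proof}

\subsection*{The volume preserving flow with any origin}
\begin{prop}\label{prop:b}
If $\ell=0$, then $T=\infty$ and $H+\mu+1/D\le C/\omega$, where $\omega(t)=\min(\sqrt t,1)$.
\end{prop}

\begin{proof}
Let $p(t)$ be the centroid of $\Om_t$, with $\delta$ as in \eqref{centroid}. By \eqref{total},
\[|p'|=|\Om_t|^{-1}\Big|\int_{M_t}(\mu c-H)x\Big|\le C(1+\mu).\]
So the large bracket in \eqref{evPhi} is at most
\begin{equation}\label{bracket}
-\frac\delta nH^2-\mu c\frac{|A|^2}{H}+C(1+H+\mu).
\end{equation}

We first bound $cH$ from above, without any bound for $\mu$. At a positive spatial maximum of $\Psi=c\,\Phi$ we have $c>0$ and $\n\Phi=-\Phi\n c/c$. Using \eqref{evc}, $|\n w|\le H$ and $|\n c|\le1$, we obtain there
\begin{align*}
\del_t\Psi&\le\Psi\Big(-\frac\delta nH^2-\frac{\mu cH}{n}+C\mu+\frac{CH}{c}+\frac{C}{c^2}\Big)\\
&=-\Psi H^2\Big(\frac\delta n-\frac{C}{cH}-\frac{C}{(cH)^2}\Big)-\mu\Psi\Big(\frac{cH}{n}-C\Big).
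\end{align*}
Since $H\ge cH\ge\delta\Psi$, this is at most $-\frac{\delta^3}{2n}\Psi^3$ once $\Psi$ exceeds a universal constant. Hence $cH\le C/\omega$ on $M_t$.

Next we estimate $D=\int_{M_t}c$. By \eqref{total} and the bound just proved,
\[D'=\int_{M_t}(\mu c-H)(cH-u)=\mu Q-\int_{M_t}cH^2+\int_{M_t}uH\ge\mu Q-\frac C\omega.\]
If $D\le d_0$, then Proposition~\ref{prop:Q} and Lemma~\ref{lem:mu} give $\mu Q\ge d/D$. Let $0<\theta\le d_0$. At a first time with $D=\theta\omega$ we would have
\[\frac\theta\omega\ge D'\ge\frac{d}{\theta\omega}-\frac C\omega,\]
which is false for a small universal $\theta$. So $D\ge\theta\omega$, and $\mu\le C/\omega$.

Finally, by \eqref{bracket}, at a spatial maximum of $\Phi$,
\[\del_t\Phi\le\Phi\Big(-\frac{\delta^3}{n}\Phi^2+\frac C\omega(1+\Phi)\Big).\]
For a large universal $\Lambda$, the function $\Lambda/\omega$ is a strict upper barrier. Thus $H\le\Lambda/\omega$, and $T=\infty$ by Lemma~\ref{lem:smooth}.
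\end{proof}

\section{Construction of a global solution}\label{sec:global}

The estimates of Section~\ref{sec:curv} do not depend on the initial hypersurface, so we can approximate. The main point is to show that the initial set is attained. We measure the displacement caused by the global term by
\[m(t)=\int_0^t\mu(t')\max_{M_{t'}}|c|\,dt'.\]

\begin{lemma}\label{lem:outer}
Let $|q|=1$, $\eta\ge0$ and $c_q\ge-\eta$ on $\Om_0$. Then $c_q\ge-e^{nt}(\eta+m(t))$ on $\Om_t$.
\end{lemma}

\begin{proof}
By \eqref{evc}, $e^{-nt}c_q+m$ is a supersolution of the heat equation. This gives the bound on $M_t$. It is only of interest while it exceeds $-1$. During that time $M_t$ does not pass through $-q$, so $-q\notin\Om_t$, and $c_q$ attains its minimum over $\Om_t$ on $M_t$.
\end{proof}

\begin{lemma}\label{lem:modulus}
Let $M_0$ be strictly convex, and suppose that $\Om_0\subset\cH$ or $\ell=0$. For every $\ep>0$ there is $t_\ep>0$, otherwise universal, with $m(t_\ep)\le\ep$.
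\end{lemma}

\begin{proof}
For $\ell=0$ this follows from Proposition~\ref{prop:b}. Let $\Om_0\subset\cH$, and let $q_0\in\Om_0$ be the point where $c$ attains its maximum $\alpha$. Then $\alpha q_0=\Pi\cO$, so $\alpha c_{q_0}\ge c>0$ on $\Om_0$ and $q_0\in\Om_0^*$. Define $s,\beta,q$ by \eqref{boost}. By \eqref{evc} we have $0<c\le\alpha e^{nt+s}$ on $M_t$. So for $t\le1$,
\[m(t)\le e^n\alpha(e^s-1)\le2e^n\beta(t).\]

Fix $\beta_0\in(0,1]$. If $\beta$ reaches $\beta_0$ at a time $t_0\leq 1$, then $|q(t_0)|\le1+\beta_0\le2$. By Corollary~\ref{cor:boost} and Lemma~\ref{lem:inradius}, $\Om_{t_0}$ contains a ball of radius $\rho(\beta_0)$. Lemma~\ref{lem:tso} gives $\mu\le C(\beta_0)(t-t_0)^{-1/2}$ for $0<t-t_0<\tau(\beta_0)$. Whether or not $\beta_0$ is reached, we obtain
\[m(t)\le2e^n\beta_0+C(\beta_0)\sqrt t\qquad\text{for }t<\tau(\beta_0).\]
Choose first $\beta_0$ and then $t$ small.
\end{proof}

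\begin{prop}\label{prop:exist}
Let $\Om_0$ be as in Theorem~\ref{thm:main}. Then \eqref{flow} has a smooth, strictly convex solution on $(0,\infty)$ with $D>0$, $U(\Om_t)=U(\Om_0)$ and $\Om_t\to\Om_0$ as $t\to0$. It satisfies $H+\mu+1/D\le C$ for $t\ge1$.
\end{prop}

\begin{proof}
Pick $q\in\Om_0\cap\Om_0^*$. As $\eta\to0$, the sets $\Om_0\cap\{c_q\ge\eta\}$ converge to $\Om_0$, and each lies in an open hemisphere. In case (a) we move them into $\cH$ by the projective map $y\mapsto y+\eta\ip yq\cO$. In case (b) the vector $\int_{\del\Om_0}x$ is nonzero, because its product with $q$ is positive. So an arbitrarily small rotation makes $D$ positive, which is an open condition. After smoothing in a gnomonic chart, we obtain smooth strictly convex sets $\Om^j_0\to\Om_0$ with $D>0$, which lie in $\cH$ in case (a). Their radii $R_j$ converge to $R$, so universal constants do not depend on $j$.

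By Propositions~\ref{prop:a} and \ref{prop:b} and Lemma~\ref{lem:smooth}, the solutions $\Om^j_t$ exist for all times. They satisfy uniform smooth estimates and a uniform lower bound for $D$ on each interval $[t_1,\infty)$ with $t_1>0$. Parametrise $\del\Om^j_1$ as a radial graph over the centre of an inball. Then a subsequence converges locally smoothly to a convex solution on $(0,\infty)$ with the stated bounds and with $U(\Om_t)=U(\Om_0)$. It is strictly convex by Lemma~\ref{lem:smooth}.

Let $\Om'$ be any limit point of $\Om_t$ as $t\to0$. Lemmas~\ref{lem:outer} and \ref{lem:modulus}, applied to $\Om^j_t$, show that $c_q\ge0$ on $\Om'$ for all $q\in\Om_0^*$. Hence $\Om'\subset\Om_0$. Since $U(\Om')=U(\Om_0)\in(0,1)$, Lemma~\ref{lem:strict} gives $\Om'=\Om_0$.
\end{proof}

\section{Asymptotic estimates and convergence to the centred sphere}\label{sec:conv}

\begin{prop}\label{prop:conv}
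Let $(M_t)_{t\ge0}$ be a strictly convex solution with $D>0$ and $H+1/D\le\Lambda$. Then \eqref{rate} holds for $t\ge t_*$, where $t_*$ and the constants may also depend on $\Lambda$.
\end{prop}

\begin{proof}
We have $|S_y|\le C|y|$ for all $y\in\bbR^{n+2}$, and $\mu\ge\mu_0$ by Lemma~\ref{lem:mu}. So there is $\gamma>0$ such that \eqref{cond} holds with $\beta=0$ whenever
\[\ip\cO q>0\qquad\text{and}\qquad|q'|\le\gamma\ip\cO q.\]
Lemma~\ref{lem:q0} provides a unit vector $q_0$ with $S_{q_0}>0$ on $M_0$ and $\ip\cO{q_0}\ge d$. Let $v\perp\cO$ be any unit vector. We move $q$ along the segment from $q_0$ to $v+\cO$ during the time $t_1=3/(\gamma d)$. Afterwards we set $q=v+\ep(t)\cO$, with $\ep(t)=e^{-\gamma(t-t_1)}$. Proposition~\ref{prop:focal} gives, for $t\ge t_1$,
\begin{equation}\label{cone}
S_v+\ep(t)S_\cO>0\qquad\text{for all unit vectors }v\perp\cO.
\end{equation}

By \eqref{focalpts}, this implies $\dist(f_i,\cO)\le\ep$ for every focal point. Since $f_i$ is orthogonal to $T_xM_t$ and has distance $\theta_i$ from $x$,
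\[|r-\theta_i|\le\ep,\qquad|u-\sin\theta_i|\le\ep,\qquad|\n c|\le\ep.\]
The curvature bound gives $d\le\theta_i<\pi/2$. Once $\ep$ is small, we thus have $\sin r\ge u\ge d$. Then $M_t$ is a radial graph around $\cO$, whose gradient and oscillation are at most $C\ep$. The monotonicity of $U$ gives $\min r\le R\le\max r$. So $|r-R|+|\theta_i-R|\le C\ep$, and therefore
\begin{equation}\label{C2}
\|r-R\|_{C^2(\bbS^n)}\le C\ep(t).
\end{equation}

To improve the rate, note that \eqref{C2} implies
\[\Big|S_\cO-\frac1{\sin R}\Big|+\Big|\mu-\frac n{\sin R}\Big|\le C\ep(t).\]
For suitable $C'$ and $t_2$, the function $\lambda(t)=n-C'\ep(t)$ thus satisfies $\lambda S_\cO<\mu$ for $t\ge t_2$. Let $b'=-\lambda b$ and $b(t_2)=\ep(t_2)$. For $q=v+b\,\cO$ and $\beta=0$, the left hand side of \eqref{cond} is $b(\mu-\lambda S_\cO)>0$. So \eqref{cone}, and with it \eqref{C2}, holds with $b$ in place of $\ep$. As $\ep$ is integrable, $b\le Ce^{-nt}$.

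Finally, $r$ solves a uniformly parabolic equation on $\bbS^n$ that is invariant under rotations, and all derivatives of $r$ and $\mu$ are bounded by Lemma~\ref{lem:smooth}. For a Killing field $Y$ of $\bbS^n$, the function $Yr$ therefore solves a homogeneous linear parabolic equation with uniformly smooth coefficients. Interior Schauder estimates on $[t-1,t]$ turn $|Yr|\le Ce^{-nt}$ into \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:conv}, from time $1$ on, to the solution of Proposition~\ref{prop:exist}. If $\del\Om_0$ is smooth with $D\ne0$, then $D>0$ in both cases. The classical solution then satisfies the same universal bounds for $t\ge1$, by Propositions~\ref{prop:a} and \ref{prop:b}, and Proposition~\ref{prop:conv} applies to it as well.
\end{proof}

\section{Beyond the hemisphere: convergence and singularities}\label{sec:sharp}

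\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(i)}]
After a shift of time, $M_0$ is strictly convex. Apply Corollary~\ref{cor:boost} with $q_0$ from Lemma~\ref{lem:q0}. Since $s\ge\mu_0t$, the vector $\hat q=q/\beta$ converges to $\cO$, and $S_{\hat q}>1$. By Lemma~\ref{lem:inradius}, $\Om_t$ contains a ball of fixed radius $\rho$ for all large $t$.

At points of $M_t$ with $c_{\hat q}\le0$ we have $u_{\hat q}>1$, and so $c_{\hat q}^2\le|\hat q|^2-1\to0$. Hence, for any $\eta>0$, we eventually have $c\ge-\eta$ on $M_t$. For small $\eta$ this also holds on $\Om_t$, since otherwise $\Om_t$ would contain the ball $\{c<-\eta\}$, whose radius exceeds $R$. Now Lemma~\ref{lem:tso} bounds $H+1/D$ uniformly for large $t$, and Proposition~\ref{prop:conv} applies.
\end{proof}

The singular examples are thin plates that cross the equator. On the far side of the equator the global term pushes the two faces towards each other. This would cut off a part of the plate, which is incompatible with the preservation of $W_\ell$ when $\ell\ge1$.

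\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(ii)}]
Let $\ep<1$ and fix a unit vector $v\perp\cO$. Let $P\subset v^\perp$ be a closed $n$-dimensional geodesic disc of radius $\varrho=(\pi-\ep)/2$, whose centre has distance $\ep$ from $\cO$. Then $\cO\in P\subset B_{\pi/2+\ep}(\cO)$, and $c<0$ somewhere on $P$. As $\ell\ge1$, we have $0<U(P)<1$.

In the local Steiner formula for $P$, the relative interior contributes only to $\Theta_0$. Over the rim the Jacobian is
\[\sin\theta\,(\cos\theta+\sin\theta\cos\phi\cot\varrho)^{n-1},\]
where $\phi\in[-\pi/2,\pi/2]$ is the angle between the normal and $v^\perp$. So $\Theta_\ell$ is a positive multiple of the uniform measure on the rim. The mean of $c$ over the rim is $\cos\varrho\cos\ep>0$. By weak continuity, $D$ has a positive lower bound on a Hausdorff neighbourhood of $P$.

Let $\Om_0^j\to P$ be smooth strictly convex sets which contain $P$ in their interior, and put $\eta_j=\max_{\Om_0^j}|c_v|\to0$. For large $j$, let $\Om^j_t$, $0\le t<T_j$, be the maximal solution, and let $s_j(t)=\int_0^t\mu$. Call a time $t<\min(T_j,1)$ \emph{early} if $s_j(t)\le\sqrt{\eta_j}$. For any sequence of early times $t_j$,
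\begin{equation}\label{early}
\Om^j_{t_j}\to P.
\end{equation}
Indeed, $m\le s_j$, so every limit point lies in $P$ by Lemma~\ref{lem:outer}, and it equals $P$ by Lemma~\ref{lem:strict}.

Now let $q=\pm v+\sinh(s_j)\cO$, so that $|q|=\cosh s_j$ and $q'=\mu|q|\cO$. By \eqref{evc},
\[\heat c_q=nc_q+\mu c\,(|q|-u_q).\]
Put $F(t)=\min_{\Om^j_t}c_q$. If $-1<F<0$, the minimum is attained at a boundary point. There $\n c_q=0$ and $u_q\ge0$, so $u_q=\sqrt{|q|^2-F^2}$ and $0\le|q|-u_q\le|F|$. Hence $F'\ge(n+\mu)F$ almost everywhere on $\{-1<F<0\}$. Since $F(0)\ge-\eta_j$, we get $F\ge-e^{n+1}\eta_j$ at early times, for large $j$. Adding the inequalities for the two signs gives
\[\sinh(s_j)\,c\ge-e^{n+1}\eta_j\qquad\text{on }\Om^j_t.\]

Suppose that, for infinitely many $j$, we had $s_j(t_j)=\sqrt{\eta_j}$ at some $t_j<\min(T_j,1)$. Then $c\ge-e^{n+1}\sqrt{\eta_j}$ on $\Om^j_{t_j}$, and \eqref{early} would give $c\ge0$ on $P$, which is false. So for large $j$ all times $t<\min(T_j,1)$ are early. Lemma~\ref{lem:mu} yields $\mu_0\min(T_j,1)\le\sqrt{\eta_j}$, and hence $T_j\to0$.

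By \eqref{early}, $D$ is bounded below on $[0,T_j)$ for large $j$. Lemma~\ref{lem:smooth}\,(ii) then shows that $H$ is unbounded as $t\to T_j$. Thus $M_0=\del\Om^j_0$ has the required properties for large $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} S.~Albert-Nicl\`os, E.~Cabezas-Rivas and S.~Pan, preprint on quermassintegral preserving curvature flows of horo-convex hypersurfaces in the sphere; quoted here from \cite[Sec.~1]{LWZ}.

\bibitem{An} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{CRS} E.~Cabezas-Rivas and J.~Scheuer, \emph{The quermassintegral-preserving mean curvature flow in the sphere}, Anal. PDE \textbf{17} (2024), no.~10, 3589--3621. Statements are numbered as in arXiv:2211.17040.

\bibitem{dCW} M.~do Carmo and F.~Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

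\bibitem{CG} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations \textbf{4} (1996), 249--264.

\bibitem{Es} J.~F.~Escobar, \emph{Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate}, Comm. Pure Appl. Math. \textbf{43} (1990), 857--883.

\bibitem{Ha} R.~S.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{Hu} G.~Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. \textbf{382} (1987), 35--48.

\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829 (2026).

\bibitem{Mc} J.~McCoy, \emph{The mixed volume preserving mean curvature flow}, Math. Z. \textbf{246} (2004), 155--166.

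\bibitem{PS} S.~Pan and J.~Scheuer, \emph{The quermassintegral inequalities for horo-convex domains in the sphere}, arXiv:2512.12565 (2025).

\bibitem{Re} R.~C.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and integral geometry}, Springer, Berlin, 2008.

\bibitem{Tso} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}

\end{document}
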